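\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OPT}{\mathrm{opt}}

\title{Short Proofs of the Approximation and Inapproximability Bounds\\ for Non-Preemptive Dial-a-Ride}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Xiao recently gave $n^{1/4}\operatorname{polylog}n$-approximations for the minimum-ratio Steiner $k$-Forest (S$k$F), the S$k$F, and the non-preemptive dial-a-ride problem (DaRP), together with conditional almost-polynomial hardness for the DaRP.
We give simpler proofs of both results.
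Our algorithm works on any tree and has no recursion.
It makes one bottom-up pass and then tests a list of greedily chosen subtrees, and one application of the Cauchy--Schwarz inequality shows that some test succeeds.
In general metrics, the expected ratio for the minimum-ratio S$k$F drops from $O(n^{1/4}\log^{11}n)$ to $O(n^{1/4}\log^{3/2}n)$.
For the other two problems it drops from $O(n^{1/4}\log^{12}n)$ to $O(n^{1/4}\log^{5/2}n)$.
Our hardness reduction uses additive secret sharing and a product graph whose density can be bounded directly.
It recovers their ETH and Gap-ETH statements on unit-edge stars, and it also excludes a $2^{(\log n)^{1-\eta}}$-approximation, for every fixed $\eta>0$, under the weaker Almost-ETH.
\end{abstract}

\section{Introduction}\label{sec:intro}
The dial-a-ride problem (DaRP) models a shared vehicle that carries passengers or parcels between given pairs of places.
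An instance has $n$ locations in a symmetric metric, a depot, a capacity $k$, and $m$ requests, each naming a source and a destination for one object.
We look for a shortest closed route from the depot that delivers all objects and never has more than $k$ on board.
This paper concerns the \emph{non-preemptive} version, in which an object may be unloaded only at its destination.

\citet{ZX26} proved two main results on this problem: an $n^{1/4}\operatorname{polylog}n$-approximation, obtained through the minimum-ratio Steiner $k$-Forest (S$k$F), and a conditional almost-polynomial lower bound.
We know of no other proof of either result.
Here we prove both at full strength by shorter arguments.

\subsection{Related Work}
\paragraph{DaRP.}
The algorithm of \citet{CR98}, with the tree embedding of \citet{FRT04}, has ratio $O(\sqrt k\log n)$.
\citet{GHNR10} reduced the DaRP to the minimum-ratio S$k$F and reached $O(\min\{\sqrt k,\sqrt n\}\log^2n)$.
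The exponent of $n$ was lowered by \citet{DKN17} for graphs with unit edge costs, and then to $0.3+\varepsilon$ in all metrics by \citet{Chl26}.
\citet{ZX26} lowered it to $1/4$.
Their algorithm runs on hierarchically well-separated trees (HSTs).
It separates multiplicities into scales, divides the requests into classes, moves and deletes endpoints, and recurses on what remains.

\paragraph{S$k$F and related problems.}
An earlier approximation for the S$k$F, by Lagrangian relaxation, is due to \citet{SS10}.
On a unit-edge star, the S$k$F asks for the fewest vertices that induce $k$ edges of a graph.
It therefore inherits the hardness that \citet{Man17} proved for dense-subgraph problems under the Exponential Time Hypothesis (ETH) and Gap-ETH.
The DaRP poses a further difficulty: in a YES instance, \emph{every} request must lie in a cheap trip.
\citet{ZX26} overcame it with a distribution on satisfying assignments whose small marginals can be computed without knowing any such assignment.

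The 2026 revision of Manurangsi's paper \citep{Man26} reports that OpenAI has since refuted ETH and Gap-ETH; see also \citet{MIT26}.
This would make statements conditional on those hypotheses vacuous, and we do not use it.
We prove an unconditional reduction, deduce the statements of Zhao and Xiao from it, and add a consequence under the Almost-ETH proposed in that revision.

\subsection{Our Results}
All algorithms below run in polynomial time, even with multiplicities given in binary.
\begin{enumerate}
\item The minimum-ratio S$k$F has a deterministic $O(n^{1/4}\log^{1/2}n)$-approximation on all tree metrics and an expected $O(n^{1/4}\log^{3/2}n)$-approximation in general metrics (Theorem~\ref{thm:ratio}).
In \citet{ZX26} the exponents of $\log n$ are $10$ on HSTs and $11$ in general.
The new step gives each request a prize and moves the prizes up the tree until no vertex holds more, for any one destination, than the cost of its parent edge.
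This replaces the scales, the endpoint reduction, and the recursion.
A weighted count replaces the classes.

\item One more factor of $\log n$ gives the same guarantees for the DaRP and the S$k$F (Theorems~\ref{thm:darp} and~\ref{thm:skf}).

\item The DaRP lower bounds hold on unit-edge stars with $n=2k$ (Theorem~\ref{thm:hard}).
We query only boundedly many bits from each group of clauses, so additive secret sharing makes \emph{all} the required marginals computable.
The coloring gadgets, permutation layers, and correlation inequality of the original proof are not needed, and we prove the density bound directly.
\end{enumerate}

\paragraph{Sources of the ideas.}
From \citet{ZX26} we keep rooted selection, the plan of completing greedy blocks and neighborhoods, the route comparison (Lemma~\ref{lem:route}) and its use in routing, and the choice of hard requests by local probabilities.
One-sided completion and a neighborhood step also appear in \citet{Chl26}; combining degree and neighborhood arguments goes back to \citet{FKP01}.
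Our prize pass is the prize-collecting growth of \citet{GW95} on a tree, run once per destination.
Lemma~\ref{lem:greedy} is an elementary inequality of the kind used for min-sum set cover \citep{FLT04}.
\citet{FK98} used zero knowledge to prove hardness of covering.
Our gadget combines the party views of \citet{IKOS07} with the parity constraints and gate variables of \citet{Tse68}.
Lemma~\ref{lem:density} adapts the biclique count of \citet{Man17}, which rests on the argument of \citet{KST54}.
Apart from textbook facts, the only results we quote without proof are Lemmas~\ref{lem:frt} and~\ref{lem:pcp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Non-Preemptive DaRP}
The metric is $(V,c)$, with $n=|V|\ge2$ and rational distances.
The multiset $\R$ of $m$ requests is given by the number $m(x,y)$ of copies of each \emph{type} $(x,y)$, where $x$ is the source and $y$ the destination.
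These numbers and $k$ are written in binary.
Accordingly, a set of requests is described by its count of each type, and a route may load many objects at once or repeat a closed walk a stated number of times.
We write $\OPT$ for the optimal cost.

\subsection{Notation and Basic Concepts}
Functions are extended to sets by summation; for example, $m(X,Y)=\sum_{x\in X,\,y\in Y}m(x,y)$.
Logarithms are binary.

In a \emph{tree metric}, the locations are vertices of a given tree $T$ with nonnegative edge costs, and $c$ is the path distance.
HSTs are a special case.
By deleting leaves and suppressing degree-two vertices that are not locations, we may assume that $T$ has at most $2n$ vertices.
Shortcutting an Euler tour turns a subtree of $T$ into a tree on its locations of at most twice the cost.
Conversely, a tree on locations is spanned by a subtree of $T$ of no greater cost.

\begin{lemma}[\citealp{FRT04}]\label{lem:frt}
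Given a metric $(V,c)$, one can sample in polynomial time a tree metric $c_T$ on $V$ such that $c_T(u,v)\ge c(u,v)$ and $\mathbb E[c_T(u,v)]\le O(\log n)\,c(u,v)$ for all $u,v\in V$.
\end{lemma}

\subsection{S$k$F and Minimum-Ratio Selection}
\begin{definition}
The \emph{S$k$F} asks for a cheapest forest on $V$ in which at least $k$ requests, counted with multiplicity, have their two endpoints in one component.
\end{definition}

\begin{definition}
A \emph{selection} is a nonempty $S\subseteq\R$ together with a tree $C$ containing all endpoints of $S$.
Its \emph{ratio} is $c(C)/|S|$.
The \emph{minimum-ratio S$k$F} asks for a selection of least ratio subject to $|S|\le k$.
\end{definition}

In all three problems, feasibility does not depend on the metric and the objective is linear in the distances.
By Lemma~\ref{lem:frt}, an $\alpha$-approximation on tree metrics therefore gives an expected $O(\alpha\log n)$-approximation in general metrics.

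\section{Minimum-Ratio S$k$F and Rooted Selection}\label{sec:rooted}
Let $T$ be a tree with root $r$.
A \emph{rooted subtree} is a subtree containing $r$, and we identify it with its vertex set.

\begin{definition}
An instance of \emph{rooted selection} consists of a rooted tree $T$ with $N\ge2$ vertices, requests $\R$, an integer $Q\ge1$, and a budget $B>0$.
It is promised that some rooted subtree $P^*$ has $c(P^*)\le B$ and $m(P^*,P^*)\ge Q$.
An $\alpha$-approximation finds a selection of at most $Q$ requests whose tree is a rooted subtree and whose ratio is at most $\alpha B/Q$.
\end{definition}

\begin{lemma}\label{lem:rooted}
An $\alpha$-approximation for rooted selection gives an $8\alpha$-approximation for the minimum-ratio S$k$F on tree metrics.
\end{lemma}
\begin{proof}
If some request has its endpoints at distance zero, return it.
Otherwise, let $S^*$ be an optimal selection, and let $C^*$ be the subtree of $T$ spanning its endpoints.
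Guess a root in $C^*$ and powers of two $Q,B$ with $Q\le|S^*|<2Q$ and $c(C^*)\le B<2c(C^*)$.
There are polynomially many guesses, since $c(C^*)$ lies between the least positive edge cost and $c(T)$.
We try them all with $Q\le k$ and keep the best selection found.
The correct guess satisfies the promise and gives ratio at most $\alpha B/Q\le4\alpha\,c(C^*)/|S^*|$.
Passing to a tree on locations loses a factor of two.
\end{proof}

\section{The Algorithm for Rooted Selection}\label{sec:algorithm}
Round every edge cost up to a multiple of $B/N$ and divide it by $2B$.
Then delete the vertices at distance more than $1$ from $r$, along with their requests.
The subtree $P^*$ survives and now costs at most $1$.
We use these new costs until the proof of Theorem~\ref{thm:ratio}.
For $x\ne r$, let $c(x)$ be the cost of the edge from $x$ to its parent, and put $c(r)=0$.
Set
\[
H=\sum_{j=1}^N\frac1j,\qquad a=\min\{i\in\mathbb Z_{>0}:i^4>NH^2\},\qquad \lambda=\frac{4a}{Q}.
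\]

A \emph{$j$-tree} is a rooted subtree of cost at most $j$, and a \emph{block} is a $1$-tree.
Thus $P^*$ and all root paths are blocks, and a union of $j$ blocks is a $j$-tree.
For given vertex weights and $j\le a$, a heaviest $j$-tree can be found in polynomial time.
Indeed, all costs are multiples of $1/(2N)$, so the usual knapsack dynamic program on a tree has at most $2Nj+1$ budget values per vertex.

\subsection{Moving Prizes Toward the Root}
Give each request a prize $\lambda$, placed at its source.
Separately for each destination $y$, let every vertex keep enough to pay for its parent edge, if it can, and pass the surplus to its parent.
The root keeps all that it receives.
Formally, define from the leaves upward
\[
b(x,y)=\lambda m(x,y)+\sum_{x'\text{ child of }x}\bigl(b(x',y)-w(x',y)\bigr),\qquad
w(x,y)=\begin{cases}\min\{b(x,y),c(x)\}&x\ne r,\\ b(r,y)&x=r.\end{cases}
\]
For a rooted subtree $C$, let $\partial C$ be the set of vertices outside $C$ whose parent is in $C$.
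Summing the recurrence over $x\in C$ gives
\begin{equation}\label{eq:conserve}
w(C,y)=\lambda m(C,y)+\sum_{x\in\partial C}\bigl(b(x,y)-w(x,y)\bigr).
\end{equation}
The terms of the last sum are nonnegative.
Hence
\begin{equation}\label{eq:w}
w(P^*,P^*)\ge\lambda Q=4a,\qquad\text{and}\qquad 0\le w(x,y)\le c(x)\ \text{ for }x\ne r.
\end{equation}
The next lemma lets us work with $w$ in place of the requests.

\begin{lemma}\label{lem:realize}
Given $j$-trees $X,Y$ with $1\le j\le a$ and $w(X,Y)\ge j$, we can find in polynomial time a selection of at most $Q$ requests, on a rooted subtree, with ratio at most $3\lambda$.
\end{lemma}
\begin{proof}
For each $y\in Y$, start with $C_y=X$ and keep adding vertices $x\in\partial C_y$ with $b(x,y)>w(x,y)$.
Every added vertex has $w(x,y)=c(x)$.
When none is left to add, \eqref{eq:conserve} gives
\[
\lambda m(C_y,y)=w(C_y,y)=w(X,y)+c(C_y\setminus X).
\]
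Let $S$ consist of all requests $(x,y)$ with $y\in Y$ and $x\in C_y$, and let $C=\bigcup_{y\in Y}C_y$.
Summing over $y$ gives $\lambda|S|\ge j+c(C\setminus X)$.
So $S$ is nonempty, and both $c(C)$ and $c(Y)$ are at most $\lambda|S|$.
If $|S|\le Q$, return $S$ with the tree $C\cup Y$.

Otherwise, take an Euler tour of the doubled tree $C$, of length at most $2\lambda|S|$.
Order $S$ cyclically by the first visits to its sources, keeping copies of a type together.
By averaging, some $Q$ consecutive requests have their sources on a subwalk of length at most $2\lambda Q$.
Shifting this window back to start at the first copy of a type does not lengthen the subwalk, so at most $N^2$ windows need to be examined.
Return these $Q$ requests with the union of the subwalk, a root path to it, and $Y$.
The cost is at most $2\lambda Q+1+a\le3\lambda Q$.
\end{proof}

\subsection{Constructing Blocks and Candidates}
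For vertex weights $\omega\ge0$, the \emph{greedy blocks} $E_1,E_2,\ldots$ are chosen so that $E_j$ is a block covering the largest weight outside $E_1\cup\dots\cup E_{j-1}$.
If that weight is zero, we take a root path to an uncovered vertex, or $\{r\}$ if there is none.
The \emph{rank} $\tau(v)$ is the least $j$ with $v\in E_j$.
All ranks are at most $N$.

\begin{lemma}\label{lem:greedy}
For every block $P$ and integer $t\ge1$,
\[
\sum_{v\in P}\omega(v)\min\{\tau(v),t\}\le\omega(E_1\cup\dots\cup E_t).
\]
\end{lemma}
\begin{proof}
The block $P$ competes with $E_j$ at step $j$, so $\omega(\{v\in P:\tau(v)\ge j\})\le\omega(\{v:\tau(v)=j\})$.
Sum over $j=1,\ldots,t$.
\end{proof}

Algorithm~\ref{alg:main} runs this greedy procedure with three kinds of weights.
Each of its tests asks for a heaviest tree on one side while the other side is fixed, so it takes polynomial time.

\begin{algorithm}[ht]
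\caption{Rooted selection}\label{alg:main}
\begin{algorithmic}[1]
\State Compute the ranks $\tau$ for unit weights. Let $Y_0=\{y:\tau(y)\le a\}$.
\State For each $x$, put $\omega_x(y)=w(x,y)/\tau(y)$ for $y\notin Y_0$, and $\omega_x(y)=0$ for $y\in Y_0$.
\State Put $\delta(x)=\sum_y\omega_x(y)$. Let $X_0$ be the union of the first $a$ greedy blocks for $\delta$.
\State For each $x$, compute the greedy blocks $F_{x,1},\ldots,F_{x,N}$ and the ranks $\tau_x$ for $\omega_x$.
\State \textbf{Test 1:} look for an $a$-tree $Z$ with $w(X_0,Z)\ge a$.
\State \textbf{Test 2:} look for an $a$-tree $Z$ with $w(Z,Y_0)\ge a$.
\State \textbf{Test 3:} for all $x$ and $j$, look for a block $Z$ with $w(Z,F_{x,j})\ge1$.
\State If a test succeeds, apply Lemma~\ref{lem:realize} to its pair of trees and return the selection.
\end{algorithmic}
\end{algorithm}

\subsection{Approximation Analysis}
\begin{lemma}\label{lem:core}
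Under the promise, one of the tests succeeds.
\end{lemma}
\begin{proof}
Suppose that all tests fail.
Put
\[
X=P^*\setminus X_0,\qquad Y=\{y\in P^*\setminus Y_0:\ w(P^*,y)\ge a\tau(y)/N\}.
\]
Lemma~\ref{lem:greedy} for unit weights gives $\sum_{y\in P^*}\tau(y)\le N$.
Hence the vertices $y\in P^*$ with $w(P^*,y)<a\tau(y)/N$ contribute at most $a$ to $w(P^*,P^*)$.
Tests 1 and 2 give $w(X_0,P^*)<a$ and $w(P^*,Y_0)<a$.
So by \eqref{eq:w},
\begin{equation}\label{eq:mass}
w(X,Y)\ge a.
\end{equation}

For each $i\ge1$, the vertices with $ia<\tau(y)\le(i+1)a$ lie in one $a$-tree.
By Test 1, they contribute at most $a/(ia)=1/i$ to $\delta(X_0)$.
Thus $\delta(X_0)\le H$.
Lemma~\ref{lem:greedy} for $\delta$ with $t=a$ now gives $\delta(X)\le H/a$.
Applying the same lemma to each $\omega_x$ with $t=N$, we get
\begin{equation}\label{eq:first}
\sum_{x\in X}\sum_{y\in Y}w(x,y)\frac{\tau_x(y)}{\tau(y)}\le\sum_{x\in X}\delta(x)\le\frac Ha.
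\end{equation}

By Test 3, $w(P^*,F_{x,j})<1$ for all $x$ and $j$.
By the definition of $Y$, the values $\tau(y)$ over $y\in Y\cap F_{x,j}$ therefore sum to at most $N/a$.
Dividing by $j$ and summing over $j$ gives $\sum_{y\in Y}\tau(y)/\tau_x(y)\le NH/a$.
Since $r\in X_0$, every $x\in X$ has $w(x,y)\le c(x)$ by \eqref{eq:w}.
Also $c(X)\le c(P^*)\le1$.
Hence
\begin{equation}\label{eq:second}
\sum_{x\in X}\sum_{y\in Y}w(x,y)\frac{\tau(y)}{\tau_x(y)}\le\sum_{x\in X}c(x)\frac{NH}a\le\frac{NH}a.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:first} and \eqref{eq:second} give $w(X,Y)^2\le NH^2/a^2$.
Together with \eqref{eq:mass}, this says $a^4\le NH^2$, contrary to the choice of $a$.
\end{proof}

\begin{theorem}\label{thm:ratio}
Algorithm~\ref{alg:main} is an $O(N^{1/4}\log^{1/2}N)$-approximation for rooted selection.
The minimum-ratio S$k$F has a deterministic $O(n^{1/4}\log^{1/2}n)$-approximation on tree metrics and an expected $O(n^{1/4}\log^{3/2}n)$-approximation in general metrics.
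\end{theorem}
\begin{proof}
Lemmas~\ref{lem:realize} and~\ref{lem:core} give ratio at most $3\lambda$ in the new costs.
In the original costs this is at most $2B\cdot3\lambda=24aB/Q$, and $a=O(N^{1/4}\log^{1/2}N)$.
Now apply Lemmas~\ref{lem:rooted} and~\ref{lem:frt} with $N\le2n$.
\end{proof}

\section{Algorithms for the Non-Preemptive DaRP and Steiner $k$-Forest}\label{sec:applications}
Both applications use the greedy scheme of \citet{GHNR10}, stopped early so that large multiplicities cost nothing extra.
We use the following estimate.
Suppose that an integer $u$ starts at most $M\mu$, for an integer $\mu\ge1$ and some $M\ge1$.
In each round, $u>\mu$ and $u$ drops by at least $s$, where $s\le u$ may vary from round to round.
Then $s/u\le\sum_{j=u-s+1}^{u}1/\max\{j,\mu\}$, and these ranges of $j$ are disjoint.
Hence
\begin{equation}\label{eq:harmonic}
\sum_{\text{rounds}}\frac su\le1+\ln M.
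\end{equation}

\subsection{The Non-Preemptive DaRP}
The next lemma is due to \citet{ZX26}, with $2$ in place of $3$.
We include the argument.

\begin{lemma}\label{lem:route}
Let $\R'\subseteq\R$ be nonempty, and let $z$ be the least ratio of a selection of at most $k$ requests from $\R'$.
Then $z|\R'|\le3\,\OPT$.
\end{lemma}
\begin{proof}
Assume $z>0$.
Cut an optimal route whenever the distance traveled first reaches a positive multiple of $kz/2$.
There are at most $2\,\OPT/(kz)$ cuts, so at most $2\,\OPT/z$ objects are on board at some cut.
Every other request is picked up and delivered within one piece.
If a piece of length $L\le kz/2$ completes $s$ requests of $\R'$, then it connects their endpoints, so $z\min\{s,k\}\le L$.
This forces $s<k$, and thus $s\le L/z$.
The pieces therefore complete at most $\OPT/z$ requests of $\R'$.
\end{proof}

\begin{theorem}\label{thm:darp}
An $\alpha$-approximation for the minimum-ratio S$k$F gives an $O(\alpha(1+\log\min\{m,n\}))$-approximation for the non-preemptive DaRP.
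Hence the DaRP has a deterministic $O(n^{1/4}\log^{3/2}n)$-approximation on tree metrics and an expected $O(n^{1/4}\log^{5/2}n)$-approximation in general metrics.
\end{theorem}
\begin{proof}
For each type $(x,y)$, make $\lfloor m(x,y)/k\rfloor$ round trips from $x$ to $y$, each with a full load.
They cost at most $\frac2k\sum_{x,y}m(x,y)c(x,y)\le2\,\OPT$, because the optimal route carries at most $k$ objects at a time.
At most $\min\{m,n^2k\}$ requests remain.

While $u>k$ requests remain, compute an $\alpha$-approximate selection among them.
Add further copies of its types until it has $k$ requests or these types are exhausted, and remove it.
Each round removes $k$ requests or a whole type, so there are at most $2n^2$ rounds.
By Lemma~\ref{lem:route}, a round that removes $s$ requests has a tree of cost at most $3\alpha\,\OPT\cdot s/u$.
By \eqref{eq:harmonic} with $\mu=k$, these trees cost at most $3\alpha\,\OPT(1+\ln\min\{m,n^2\})$ in total.

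Let $C_0$ be a minimum spanning tree on the depot and all request endpoints, so $c(C_0)\le\OPT$.
The at most $k$ requests left over form one last selection, with tree $C_0$.
Serve each selection by going twice around its doubled tree, first loading and then unloading.
This costs four times the cost of the tree.
Finally, splice these closed walks and the round trips into an empty walk around the doubled $C_0$.
This proves the first claim.
The others follow from Theorem~\ref{thm:ratio} and Lemma~\ref{lem:frt}.
\end{proof}

\subsection{Steiner $k$-Forest}
\begin{theorem}\label{thm:skf}
The S$k$F has a deterministic $O(n^{1/4}\log^{3/2}n)$-approximation on tree metrics and an expected $O(n^{1/4}\log^{5/2}n)$-approximation in general metrics.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:frt}, it suffices to treat a tree metric.
Let $F^*$ be an optimal forest.
Guess the largest distance $c(x,y)$ of a type that $F^*$ connects, and discard all longer types.
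Every remaining type has distance at most $\OPT$.
Sort these types by nonincreasing multiplicity, and guess the first one, $e$, that $F^*$ does not connect.
If there is none, the union of the $T$-paths of all these types costs at most $\OPT$, and we are done.
Otherwise, buy the $T$-paths of $e$ and of all earlier types, at total cost at most $2\,\OPT$, and remove those types.

Let $\mu$ be the multiplicity of $e$.
At any time, let $u$ be $k+\mu$ minus the number of requests removed so far.
Since $\mu$ of the removed requests are not connected by $F^*$, it connects at least $u$ of the remaining ones.
In particular, $u\le n^2\mu$.
If $u\le\mu$, we have connected $k$ requests and stop.
Otherwise, take $u$ remaining requests connected by $F^*$ and divide them among its components.
One component gives a selection of ratio at most $\OPT/u$.
So Theorem~\ref{thm:ratio}, with limit $u$, selects some $s\le u$ requests at cost at most $\alpha\,\OPT\cdot s/u$, where $\alpha=O(n^{1/4}\log^{1/2}n)$.
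Buy that tree, remove all copies of the selected types, and repeat.

There are at most $n^2$ rounds, and by \eqref{eq:harmonic} their total cost is $O(\alpha\log n)\,\OPT$.
We try all $O(n^4)$ guesses and return the cheapest feasible forest obtained.
\end{proof}

\section{Inapproximability}\label{sec:hardness}
A \emph{$(d,\varepsilon)$-gap formula} is a 3-CNF formula in which each variable occurs in at most $d$ clauses.
It is promised to be either satisfiable (YES) or such that every assignment violates at least an $\varepsilon$ fraction of the clauses (NO).

\begin{lemma}[\citealp{Din07,PY91}]\label{lem:pcp}
There are deterministic polynomial-time reductions, acting on 3-CNF formulas with a sufficiently large number $q_0$ of clauses, with the following properties.
\begin{enumerate}
\item[(i)] For some constants $d,\varepsilon,b>0$, the output is a $(d,\varepsilon)$-gap formula with $q$ clauses, where $q_0\le q\le q_0\log^bq_0$.
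It is YES exactly when the input is satisfiable.
\item[(ii)] For each $\varepsilon_0>0$ there are $d,\varepsilon>0$ such that the output has $\Theta(q_0)$ clauses and each variable occurs in at most $d$ of them.
Satisfiable inputs give YES outputs.
Inputs in which every assignment violates an $\varepsilon_0$ fraction of the clauses give NO outputs.
\end{enumerate}
\end{lemma}

The lower bounds on the output size are arranged by taking disjoint copies.
Sections~\ref{sec:shares}--\ref{sec:costs} prove the following reduction.

\begin{proposition}\label{prop:reduction}
Fix $d$ and $\varepsilon$.
Given a $(d,\varepsilon)$-gap formula $\psi$ with $q$ clauses, $q$ sufficiently large, and an integer $2\le g\le q^{1/15}$, we can deterministically construct in time $2^{O(q\log g/g)}$ a threshold $\theta>0$ and a DaRP instance on a unit-edge star with $n=2k$ and $q/g\le\log k\le O(q\log g/g)$.
In NO, $\OPT\ge\theta$.
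In YES, $\OPT\le\theta/\Gamma$, where $\Gamma=2^{\Omega(q/g^{14})}$.
The implied constants depend only on $d$ and $\varepsilon$.
\end{proposition}

\subsection{Shares and Local Assignment Probabilities}\label{sec:shares}
We compute in $\mathbb F_2$.
Let $h=18d+1$, and replace each variable $x$ of $\psi$ by \emph{shares} $x_1,\ldots,x_h$ that represent $x=\sum_ix_i$.
Write a clause $C$ as an equation $(x+\beta_1)(y+\beta_2)(z+\beta_3)=0$ with constants $\beta_1,\beta_2,\beta_3$.
Give $C$ its own set of $h^3$ \emph{parties} $u=(i,j,l)$, and put
\[
M_u=(x_i+\beta_1)(y_j+\beta_2)(z_l+\beta_3).
\]
Since $h$ is odd, $C$ holds exactly when $\sum_uM_u=0$.
For every two parties $u\ne v$ of $C$, add an \emph{edge bit} $e_{uv}=e_{vu}$.
The \emph{view} of $u$ consists of its three shares and its edge bits, and its \emph{check} is
\[
\sum_{v\ne u}e_{uv}=M_u.
\]
On a nonempty complete graph, edge bits can realize prescribed parities at the vertices if and only if these parities sum to zero.
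(For sufficiency, use only the edges of a spanning star.)
So the edge bits can be set to pass all checks of $C$ exactly when the shares satisfy $C$.

Evaluate each check by a fan-in-two circuit on the party's view, and add a Boolean variable for each gate.
Let $\phi$ be the system of constraints saying that every gate is computed correctly and every circuit accepts.
The shares, edge bits, and gates are the \emph{positions} of $\phi$.
Each constraint involves at most three positions, at least one of them a gate.
The circuits of one clause involve at most $\kappa$ positions, for a constant $\kappa=\kappa(d)$.

In YES, fix a satisfying assignment of $\psi$ and define a distribution $\D$ on solutions of $\phi$ as follows.
Choose the shares uniformly subject to their sums.
Then choose the edge bits uniformly subject to the checks, and evaluate the gates.

\begin{lemma}\label{lem:local}
Let $W$ be a set of parties containing at most six from each clause.
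Under $\D$, the bits in the views of $W$ are uniformly distributed over all assignments that pass the checks of $W$.
\end{lemma}
\begin{proof}
The parties in $W$ see at most $3\cdot6\cdot d<h$ shares of each variable, so the shares they see are independent and uniform.
Fix all shares and consider one clause.
Its edge bits are uniform on an affine space, so their restriction to the edges meeting $W$ is uniform on the image of that space.

This image contains every setting of those edges that passes the checks of $W$.
Indeed, given such a setting, the other checks prescribe parities on the nonempty complete graph of the clause's parties outside $W$.
These parities sum to
\[
\sum_{v\notin W}\Bigl(M_v+\sum_{u\in W}e_{uv}\Bigr)=\sum_{v\notin W}M_v+\sum_{u\in W}M_u=0,
\]
because edges inside $W$ cancel in the sum of the checks of $W$.
So the setting extends.

Finally, the number of such settings does not depend on the shares.
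For each $u\in W$, fix one edge from $u$ to a party outside $W$.
The check of $u$ determines that bit, and all other bits are free.
The joint distribution of shares and edge bits is therefore uniform.
\end{proof}

The last paragraph also shows that the checks of $W$ can be passed in NO.

\subsection{The Product Graph and Request Construction}
\paragraph{Product graph.}
Divide the clauses into $\ell=\lceil q/g\rceil$ nonempty groups of at most $g$ clauses.
Let $U_i$ be the set of positions in the circuits of group $i$, so $3\le|U_i|\le\kappa g$.
Different sets $U_i$ may have shares in common.
A \emph{query} is an element of $\prod_{i=1}^\ell U_i^3$.
The number $K$ of queries satisfies $27^\ell\le K\le(\kappa g)^{3\ell}$.

A \emph{literal} is a position together with a value.
An ordered triple of literals over $U_i$, with repetitions allowed, is \emph{legal} if it gives no position two values and violates no constraint of group $i$ whose positions it assigns completely.
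A \emph{vertex} consists of one legal triple for each group.
It is thus a query together with answers, and there are at most $8^\ell K$ vertices.
The bipartite graph $G$ has a copy of this vertex set on each side.
A left and a right vertex are adjacent unless one contains a literal whose opposite is in the other.

A solution of $\phi$ answers every query.
This gives $K$ vertices on each side, and we say that the solution \emph{covers} the $K^2$ edges between them.

\paragraph{Selecting requests.}
For each $i$ and each position in $U_i$, fix an \emph{owner}: a party of group $i$ whose circuit contains the position.
Given a left and a right query, let $W$ be the set of owners of the queried positions.
It has at most six parties from each group, and its views consist of $O(\ell)$ bits.
Choose these bits uniformly subject to the checks of $W$, evaluate the circuits of $W$, and answer both queries.

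No position receives two values.
A constraint lying inside a triple contains a gate, whose party is in $W$ and passes its check, so the constraint holds.
The outcome is therefore an edge of $G$, in both YES and NO.
Each edge $f$ determines its pair of queries.
Let $p(f)$ be the probability of the outcome $f$ for that pair.
By Lemma~\ref{lem:local}, in YES a sample from $\D$ covers $f$ with probability exactly $p(f)$.

We compute all the values $p(f)$ by enumeration, using $2^{O(\ell)}$ assignments for each pair of queries.
They sum to $K^2$, and each positive one is at least $2^{-O(\ell)}$.
So for some power of two $p_0$, the edges with $p_0\le p(f)<2p_0$ have total value $\Omega(K^2/\ell)$.
Make each of these edges one request, directed from left to right.
Their number $m$ satisfies
\begin{equation}\label{eq:mp}
mp_0=\Omega(K^2/\ell).
\end{equation}

The metric is a unit-edge star whose center is the depot and whose leaves are the vertices of $G$.
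The capacity is $k=K^2$.
Since $2\cdot8^\ell K+1\le2K^2$, we can add unused leaves until $n=2k$.
The bounds on $\log k$ and on the running time in Proposition~\ref{prop:reduction} follow from the bounds on $K$.

\subsection{Completeness and Soundness}\label{sec:costs}
\paragraph{YES.}
Take $\lceil(1+\ln m)/p_0\rceil$ independent samples from $\D$.
The expected number of uncovered requests is at most $me^{-1-\ln m}<1$, so some such family of solutions covers all requests.
Assign each request to a solution that covers it.
For each solution, make one trip from the depot, loading at its $K$ left vertices and then unloading at its $K$ right vertices.
The trip carries at most $K^2$ objects and costs at most $4K$.
By \eqref{eq:mp} and $1+\ln m=O(\ell\log g)$,
\begin{equation}\label{eq:yes}
\OPT=O\!\left(\frac{K\ell\log g}{p_0}\right)=O\!\left(\frac{q^2m}{K}\right).
\end{equation}

\paragraph{NO.}
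Put $t=\lceil(4\kappa+1)\kappa^6g^7/\varepsilon\rceil$ and $\Lambda=2^{\lfloor q/(2t^2)\rfloor}=2^{\Omega(q/g^{14})}$.

\begin{lemma}\label{lem:density}
In NO, every nonempty set $F$ of at most $K^2$ edges of $G$ has at least $\Lambda|F|/K$ endpoints.
\end{lemma}
\begin{proof}
Call two sets $A,A'$ of literals \emph{compatible} if no literal of $A$ has its opposite in $A'$.
Let $A_i$ be the set of literals of $A$ over $U_i$, and let $\nu_i(A)$ be the number of legal triples in $A_i^3$.
The number of vertices on one side that use only literals of $A$ is $\nu(A)=\prod_i\nu_i(A)$.
For a compatible pair we have $|A_i|+|A'_i|\le2|U_i|$, so
\[
\nu_i(A)\,\nu_i(A')\le(|A_i||A'_i|)^3\le|U_i|^6.
\]
Call group $i$ \emph{tight} if equality holds throughout.
Then $|A_i|=|U_i|$ and every triple in $A_i^3$ is legal.
So $A_i$ is an assignment to $U_i$ that satisfies all constraints of group $i$.
These assignments agree with one another, as they are all restrictions of $A$.
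Summing shares, we obtain one assignment of $\psi$ that satisfies every clause in a tight group.
Hence at least $\varepsilon q/g$ groups are not tight.
For each of them, $\nu_i(A)\nu_i(A')\le|U_i|^6-1\le|U_i|^6\,2^{-(\kappa g)^{-6}}$.
Therefore
\[
\nu(A)\,\nu(A')\le K^2\,2^{-\varepsilon q/(\kappa^6g^7)}.
\]

A \emph{$t$-biclique} is a sequence of $t$ left and $t$ right vertices, with repetitions allowed, in which every left vertex is adjacent to every right one.
The literals used on its two sides form a compatible pair.
There are at most $2\kappa q$ literals and hence at most $2^{4\kappa q}$ pairs.
By the choice of $t$, the number of $t$-bicliques in $G$ is at most
\[
2^{4\kappa q}\bigl(K^2\,2^{-\varepsilon q/(\kappa^6g^7)}\bigr)^t\le K^{2t}2^{-q}.
\]

Let $L$ and $R$ be the sets of left and right endpoints of $F$.
Put $\sigma=\sqrt{|L||R|}$ and $\rho=|F|/\sigma^2$.
For $t$ independent uniform vertices of $L$, the expected fraction of $R$ joined by $F$ to all of them is at least $\rho^t$, by Jensen's inequality.
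A second application shows that the $t$-th power of this fraction has expectation at least $\rho^{t^2}$.
So $F$ contains at least $\rho^{t^2}\sigma^{2t}$ $t$-bicliques.
Comparing the two counts gives
\[
\rho^t\sigma^2\le K^22^{-q/t}\le K^2\Lambda^{-2t}.
\]
Suppose that $|F|>K\sigma/\Lambda$.
Then $\rho>K/(\sigma\Lambda)$, and $\sigma<K\Lambda$ because $|F|\le K^2$.
Thus $\rho^t\sigma^2>K^2\Lambda^{-t}(K/\sigma)^{t-2}\ge K^2\Lambda^{-2t}$, a contradiction.
So $|L|+|R|\ge\sigma\ge\Lambda|F|/K$.
\end{proof}

A tree joining two or more leaves of the star costs at least the number of those leaves.
By Lemma~\ref{lem:density}, every selection of at most $k$ requests has ratio at least $\Lambda/K$.
Lemma~\ref{lem:route} then gives
\[
\OPT\ge\theta:=\frac{\Lambda m}{3K}.
\]
Comparing with \eqref{eq:yes}, we may take $\Gamma=\Omega(\Lambda/q^2)$.
This is $2^{\Omega(q/g^{14})}$ because $q/g^{14}\ge q^{1/15}$.
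Proposition~\ref{prop:reduction} is proved.

\paragraph{Locations and capacity.}
If every leaf is required to be a request endpoint, the copying step of \citet{ZX26} applies.
Keep only the $n_0\le2\cdot8^\ell K=o(k)$ used leaves, and take $\lceil2k/n_0\rceil$ disjoint copies of the requests around one depot.
The bound of Lemma~\ref{lem:density} adds over the copies.
So both cost bounds are multiplied by the number of copies, and $n=(2+o(1))k$.

\subsection{Completing the Reductions}
We state the hypotheses for deterministic algorithms on 3-CNF formulas with $q_0$ clauses.
ETH says that satisfiability cannot be decided in time $2^{o(q_0)}$ \citep{IPZ01}.
Almost-ETH says that it cannot be decided in time $O(2^{q_0^{1-\gamma}})$ for any $\gamma>0$ \citep{Man26}.
Quantitative Gap-ETH says that, for some $\varepsilon_0,\gamma>0$, time $O(2^{\gamma q_0})$ does not suffice to distinguish satisfiable formulas from those in which every assignment violates an $\varepsilon_0$ fraction of the clauses \citep{Din16}.

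\begin{theorem}\label{thm:hard}
Let $x$ denote either $n$ or $k$.
Even on unit-edge stars with $n=2k$, the non-preemptive DaRP has no deterministic polynomial-time approximation with ratio
\begin{enumerate}
\item[(a)] $x^{1/(\log\log x)^{c_0}}$, for a suitable constant $c_0>0$, under ETH;
\item[(b)] $x^{f(x)}$, for any nonnegative $f$ with $f(x)\to0$, under quantitative Gap-ETH;
\item[(c)] $2^{(\log x)^{1-\eta}}$, for any fixed $\eta\in(0,1)$, under Almost-ETH.
\end{enumerate}
\end{theorem}
\begin{proof}
Run the supposed algorithm on the instance of Proposition~\ref{prop:reduction}, and accept if its route costs less than $\theta$.
This decides the gap formula whenever the ratio is below $\Gamma$.
In particular, it suffices that the logarithm of the ratio be $o(q/g^{14})$.
The total time is $2^{O(q\log g/g)}$, with a constant independent of $g$.
Also $q/g\le\log x\le O(q)$, so $\log\log x=\Theta(\log q)$.

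For (a), use Lemma~\ref{lem:pcp}(i), with $g=\lceil\log^{b+1}q\rceil$ and $c_0=14(b+1)+1$.
The logarithm of the ratio is $O(q/\log^{c_0}q)=o(q/g^{14})$.
The time is $2^{O(q_0\log\log q_0/\log q_0)}=2^{o(q_0)}$.

For (b), use Lemma~\ref{lem:pcp}(ii), and let $g$ be a constant so large that the time is $O(2^{\gamma q_0})$.
The logarithm of the ratio is $f(x)\log x=o(q)$.

For (c), use Lemma~\ref{lem:pcp}(i), with $g=\lceil q^{\eta/15}\rceil$.
The logarithm of the ratio is $O(q^{1-\eta})=o(q/g^{14})$, and the time is $O(2^{q_0^{1-\eta/30}})$.
\end{proof}

\paragraph{Randomized algorithms.}
The reduction is deterministic, and in NO there is no feasible route cheaper than $\theta$.
So, under the randomized forms of the hypotheses, the same bounds apply to algorithms that attain the ratio with probability at least $2/3$.

\end{document}
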